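# A sharp criterion for multiplicative ergodicity of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hervé and Pène gave sufficient conditions for the Laplace transform of a nonnegative additive functional of a Markov chain to behave like $A\rho^n$. We give a necessary and sufficient condition for this property to hold stably, for any ergodic aperiodic stationary chain: the cost of staying in sets of small stationary measure must exceed the overall decay rate. No irreducibility, reversibility, topology or moment is assumed. We also find the exact radius of stability. For autoregressive chains we compute the criterion and remove the regularity, growth and polynomial moment hypotheses of Hervé and Pène.

## 1. Introduction

Let $(X_n)$ be a Markov chain on a measurable space $\mathbb X$, with kernel $P$ and invariant probability $\pi$. We assume only ergodicity and aperiodicity:

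**(E)** For each $d\ge1$, every bounded $f$ with $P^df=f$ $\pi$-a.e. is $\pi$-a.e. constant.

A *potential* is a measurable $U:\mathbb X\to[0,\infty)$. Put $K_Uf=e^{-U}Pf$ and
$$Z_n^\mu(U)=\mathbb E_\mu e^{-\sum_{k<n}U(X_k)}=\mu(K_U^n1),\qquad Z_n=Z_n^\pi,\qquad \rho(U)=\limsup_n Z_n(U)^{1/n}.$$
Call $U$ *multiplicatively ergodic* (ME) if $Z_n(U)=A\rho^n(1+O(\theta^n))$ with $A,\rho>0$ and $\theta<1$.

For a fixed potential $\xi$, write $\rho(\gamma)=\rho(\gamma\xi)$, and similarly for other quantities. Motivated by bifurcating processes, Hervé and Pène [HP] ask for ME locally uniformly in $\gamma$, and for two further properties:
$$\nu:=\inf\Big\{\gamma>0:\sum_{n\ge0}2^nZ^\mu_{n+1}(\gamma)<\infty\Big\}<\infty,\tag{P1}$$
$$C_\nu:=\lim_{\gamma\downarrow\nu}\frac{\gamma-\nu}{\gamma}\sum_{n\ge0}2^nZ^\mu_{n+1}(\gamma)<\infty.\tag{P2}$$

### Previous results

The general theorems of [HP] assume quasi-compactness and Doeblin–Fortet inequalities on a given chain of Banach spaces. They yield a $C^1$ function $\rho$ under a moment condition on $\xi$.

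The main application [HP, Theorem 2.4] concerns $X_n=\alpha X_{n-1}+\vartheta_n$. The noise must have a positive, continuous, locally dominated density and a moment of order $r_0>0$. The function $\xi$ must be continuous, coercive and $O(|x|^{r_0})$, and (P2) requires $\xi^{1+\tau}=O(|x|^{r_0})$. See also the later versions with Louhichi [HLP].

The strongest other results I know are of three kinds.

* **Drift and minorization.** Kontoyiannis and Meyn [KM] treat irreducible chains. Bansaye, Cloez, Gabriel and Marguet [BCGM], building on Champagnat and Villemonais [CV], characterize exponential convergence in weighted total variation by Lyapunov and Doeblin conditions. Villemonais [V], extending [FRS], obtains quasi-compactness on weighted supremum spaces from a Lyapunov function and local domination by a compact kernel.
* **Tail conditions on a given space.** Lotz [L] and Martínez [Ma] deduce quasi-compactness of a positive operator from a tail condition on the image of its unit ball. For $L^p$ spaces see Gong and Wu [GW], Miclo [Mi], Wang [W] and Glück [G].
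* **Countable state spaces.** Cyr and Sarig [CS] prove, for countable Markov shifts, that strong positive recurrence is equivalent to a spectral gap on some Banach space.

We obtain a characterization of the third kind on an arbitrary state space. Section 7 gives a chain covered by our results that is not irreducible and has no spectral gap on any $L^p(\pi)$.

### New results

Define
$$Z_n(U,B)=\mathbb E_\pi\prod_{k<n}(e^{-U}1_B)(X_k),\qquad \beta(U)=\lim_{\delta\downarrow0}\ \sup_{\pi(B)\le\delta}\ \limsup_nZ_n(U,B)^{1/n}.$$
Always $\beta(U)\le\rho(U)$. Strict inequality is our analogue of strong positive recurrence.

A *function lattice* is a complex Banach space $E$, with continuous inclusions $L^\infty(\pi)\subset E\subset L^1(\pi)$, such that $|g|\le|f|$ and $f\in E$ imply $g\in E$ and $\|g\|\le\|f\|$. A bounded operator $K$ has a *spectral gap* on $E$ if $\|K^n-r^n\Pi\|=O((\theta r)^n)$, where $r>0$, $\theta<1$, and $\Pi$ is a rank-one projection with $\pi(\Pi1)>0$.

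**Theorem 1.** For every potential $U$, the following are equivalent.

* (a) $\beta(U)<\rho(U)$.
* (b) $K_U$ has a spectral gap on some function lattice.
* (c) For some $\varepsilon>0$, the potential $U+g$ is ME for every measurable $0\le g\le\varepsilon$.

More precisely, if $e^\varepsilon\beta(U)<\rho(U)$, then $U+g$ is ME for all $0\le g\le\varepsilon$. If $e^\varepsilon\beta(U)>\rho(U)$, some such $g$ satisfies $\rho(U+g)>0$ and $Z_n(U+g)=O(n^{-2}\rho(U+g)^n)$.

Stability cannot be omitted from (c), since $U=0$ is ME for every chain.

For an initial law $\mu$, let $\beta_\mu(U)$ be the infimum of those $b>0$ for which there are $C,\delta>0$ such that
$$\mathbb E_\mu\prod_{k<n}(e^{-U}1_{B_k})(X_k)\le Cb^n\quad\text{for all $n$ and all sets with }\pi(B_k)\le\delta.$$
We show that $\beta_\pi=\beta$. Hölder's inequality then gives $\beta_\mu\le\beta^{1-1/s}$ if $d\mu/d\pi\in L^s(\pi)$, $s>1$. Call $\mu$ *nonsingular* if some $\mu P^j$ is not singular with respect to $\pi$. Put
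$$G_\mu=\{\gamma\ge0:\max(\beta(\gamma),\beta_\mu(\gamma))<\rho(\gamma)\}.$$

**Theorem 2.** Let $\xi$ be any potential and let $\mu$ be nonsingular.

1. $G_\mu$ is open in $[0,\infty)$. On each compact subset of $G_\mu$,
$$|Z_n^\mu(\gamma)-A_\mu(\gamma)\rho(\gamma)^n|\le C(\theta\rho(\gamma))^n$$
for some $C$ and $\theta<1$. The functions $A_\mu$ and $\rho$ are positive and continuous on $G_\mu$, and real-analytic on $G_\mu\setminus\{0\}$.
2. If $\pi(\xi>0)>0$, then $\rho'<0$ on $G_\mu\setminus\{0\}$. If $\rho(\nu)=1/2$ for some $\nu\in G_\mu$, then (P1) and (P2) hold with this $\nu$, and $C_\nu=-A_\mu(\nu)/(4\nu\rho'(\nu))$.
3. If $\pi(\xi=0)=0$, then $\lim_{\gamma\to\infty}\rho(\gamma)=\lim_{\gamma\to\infty}\beta(\gamma)$.

**Corollary 3.** The following are equivalent: $\beta(0)=0$; every bounded potential is ME; $G_\pi=[0,\infty)$ for every potential $\xi$.

Now let $X_n=\alpha X_{n-1}+\vartheta_n$ on $\mathbb R$, with $0<|\alpha|<1$ and i.i.d. noise of law $m$. (The case $\alpha=0$ is trivial.) Assume $\mathbb E\log^+|\vartheta_1|<\infty$, so that $\pi$ exists.

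Call $m$ *smoothing* if for every $\eta>0$ there is $C$ such that
$$\|(m*f-C\|f\|_2)^+\|_2\le\eta\|f\|_2\qquad\text{for all }0\le f\in L^2(\mathbb R,dx).$$
This holds if $\hat m$ vanishes at infinity, by splitting into low and high frequencies. In particular it holds for every absolutely continuous law. It also holds if convolution by $m$ maps $L^2$ boundedly into $L^s$ for some $s>2$, as for the Cantor law [O].

Put $r_*=\sup\{r\ge0:\mathbb E|\vartheta_1|^r<\infty\}$, with the conventions $|\alpha|^\infty=e^{-\infty}=0$.

**Theorem 4.** Let $m$ be smoothing.

1. For every potential $U$, with limits taken as $|x|\to\infty$,
$$|\alpha|^{r_*}e^{-\limsup U}\le\beta(U)\le|\alpha|^{r_*}e^{-\liminf U}.$$
2. Every potential is ME if and only if $r_*=\infty$. If $r_*<\infty$, every potential with $\sup U<r_*\log(1/|\alpha|)$ is ME, and this constant is optimal.
3. If $m$ is absolutely continuous, every $\mu$ is nonsingular. In that case $\beta_\mu(U)\le|\alpha|^re^{-\liminf U}$ whenever $m$ and $\mu$ have a moment of order $r\ge0$.
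4. Suppose that $\xi$ is coercive or that $r_*=\infty$. Let $\mu$ have a density in $L^s(\pi)$ for some $s>1$, or let $\mu=\delta_x$ with $m$ absolutely continuous. Then $G_\mu\supset(0,\infty)$ and $\rho(0+)=1$. If $r_*>0$, also $0\in G_\mu$. If $\pi(\xi=0)=0$, then $\rho(\infty)=0$ and (P1), (P2) hold.

Part 4 contains [HP, Theorem 2.4]. It needs no regularity of the density, no polynomial moment, and no continuity or growth bound on $\xi$, and it gives analyticity. For absolutely continuous noise, the underlying quasi-compactness is also accessible through [V]. The main novelties are Theorem 1, Corollary 3, the sharp statements 1 and 2 of Theorem 4, and the treatment of singular noise.

We use the following consequences of Hölder's inequality. Each $F\in\{\rho,\beta,\beta_\mu\}$ satisfies
$$F(tU)\le F(U)^t\qquad(0<t\le1),\tag{1}$$
and $\log\rho(\gamma)$ is convex. Hence, if $\rho(0+)=1$, then $\rho$ is positive and continuous on $[0,\infty)$.

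## 2. Moving small sets

The key step is that following a sequence of small sets is no easier than staying in one.

**Lemma 5.** If $b>\beta(U)$, there is $\delta>0$ such that
$$\mathbb E_\pi\prod_{k=1}^n(e^{-U}1_{B_k})(X_k)\le b^n$$
for all $n$ and all sets with $\pi(B_k)\le\delta$. In particular, $\beta_\pi=\beta$.

*Proof.* Fix $a\in(\beta(U),b)$. There is $\delta_0>0$ such that
$$Z_n(U,B)\le a^n\quad\text{for all }n\ge1\text{ and all }B\text{ with }\pi(B)\le\delta_0.\tag{2}$$
Otherwise there are sets $A_j$ and times $n_j$ with $2^{-j}\ge\pi(A_j)\ge Z_{n_j}(U,A_j)>a^{n_j}$. Then $n_j\to\infty$, and the sets $\bigcup_{j\ge i}A_j$ show that $\beta(U)\ge a$.

Choose $J$, and then $\delta$, so that
$$\frac ab+\sum_{j>J}j^2a^{j-1}b^{-j}\le1,\qquad J\delta+\frac1J\le\delta_0.$$
Define $P^*$ by $(u\pi)P=(P^*u)\pi$, and put $Lu=e^{-U}P^*u$. The expectation in the lemma is $\pi(1_{B_n}L\cdots1_{B_1}L1)$. Let $z_n$ be its supremum over admissible sets, with $z_0=1$.

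Given the sets $B_j$, put $v_0=1$ and recursively
$$y_j=1_{B_j}Lv_{j-1},\qquad v_j=1_{D_j}y_j,\qquad s_j=y_j-v_j,$$
where $D_j=B_j$ for $j\le J$, and $D_j=\{y_j>j^2a^{j-1}\}$ for $j>J$. Thus $s_j=0$ for $j\le J$, and $0\le s_j\le j^2a^{j-1}$ always.

We claim that $\pi(v_j)\le a^j$. Suppose this holds for smaller indices. Then $\pi(y_i)\le a^{i-1}$ for $i\le j$, so $\pi(D_i)\le i^{-2}$ for $J<i\le j$. Hence $D=\bigcup_{i\le j}D_i$ has measure at most $\delta_0$. Since $v_j\le(1_DL)^j1$, the claim follows from (2).

Finally,
$$1_{B_n}L\cdots1_{B_1}L1=v_n+\sum_{J<j\le n}1_{B_n}L\cdots1_{B_{j+1}}Ls_j.$$
Therefore $z_n\le a^n+\sum_{J<j\le n}j^2a^{j-1}z_{n-j}$. The choice of $J$ gives $z_n\le b^n$ by induction. ∎

## 3. Construction of the spectral gap

**Lemma 6.** Let $1\le p<\infty$ and $b>\beta(U_0)^{1/p}$. There are $\delta>0$ and a function lattice $E$ such that:

* (E1) $\|f\|_{L^p(\pi)}\le\|f\|\le\|f\|_\infty$, and the unit ball of $E$ is closed in $L^p(\pi)$.
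* (E2) $\|1_BK_Uf\|\le b\|f\|$ whenever $U\ge U_0$ and $\pi(B)\le\delta$.
* (E3) $\|1_B\|\to0$ as $\pi(B)\to0$.

*Proof.* Take $a\in(\beta(U_0)^{1/p},b)$, and take $\delta$ from Lemma 5 applied with $a^p$. With $K=K_{U_0}$, define
$$\|f\|=\sup_{n\ge0}\ \sup_{\pi(B_i)\le\delta}b^{-n}\big\|1_{B_1}K\cdots1_{B_n}K|f|\big\|_p,\qquad E=\{f:\|f\|<\infty\}.$$
This lattice norm dominates the $L^p$ norm and is lower semicontinuous on $L^p$. So $E$ is complete and its unit ball is closed in $L^p$. Property (E2) follows by appending $B$ to the list $B_1,\dots,B_n$.

The function $1_{B_1}K\cdots1_{B_n}K1_B$ takes values in $[0,1]$ and has integral at most $\min(a^{pn},\pi(B))$. Hence
$$\|1_B\|\le\sup_nb^{-n}\min(a^n,\pi(B)^{1/p}).$$
This gives (E3) and $\|1\|\le1$. ∎

Apply (E2) with $B=\{|K_Uf|>\|f\|_1/\delta\}$. We get
$$|K_Uf|\le\delta^{-1}\|f\|_1+f_1,\qquad f_1\ge0,\quad\|f_1\|\le b\|f\|.\tag{3}$$
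Thus $K_U$ is bounded on $E$. Iteration gives constants $C_J$ with
$$K_U^J|f|\le C_J\|f\|+f_J,\qquad f_J\ge0,\quad\|f_J\|\le b^J\|f\|.\tag{4}$$

Inequality (3) is a condition of Lotz–Martínez type. We give a direct proof that it yields a gap. The last step borrows the device of intersecting asymptotically invariant sets from the theory of strong ergodicity [JS].

**Proposition 7.** In Lemma 6, let $p>1$. If $U\ge U_0$ and $\rho(U)>b$, then $K_U$ has a spectral gap on $E$, with $r=\rho(U)$ and $\Pi f=\pi(\varphi f)h$. Here $h,\varphi>0$ a.e. and $\pi(\varphi h)=1$.

*Proof.* The spectral radius $r$ of $K_U$ on $E$ is at least $\rho(U)$. Put $K=K_U/r$ and $c=b/r<1$. Then (E2), (3) and (4) hold for $K$, with $c$ in place of $b$ and different constants.

*Step 1: eigenvectors.* The spectral radius of a positive operator belongs to its spectrum, so $\|(t-K)^{-1}\|\to\infty$ as $t\downarrow1$. Apply these resolvents and their adjoints to suitable positive vectors and normalize. This gives positive unit vectors $h_n\in E$ and $\psi_n\in E^*$ with $(I-K)h_n\to0$ and $(I-K^*)\psi_n\to0$. By (3),
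$$1-o(1)\le C\pi(h_n)+c,\qquad 1-o(1)\le C\psi_n(1)+c.$$

A weak $L^p$ cluster point $h$ of $(h_n)$ is therefore nonzero, nonnegative and fixed by $K$. It lies in $E$ by (E1).

A weak-star cluster point $\psi$ of $(\psi_n)$ is positive and fixed by $K^*$, and $\psi(1)>0$. By (E3) and the Radon–Nikodym theorem, $\psi(f)=\pi(\varphi f)$ for bounded $f$, with $0\le\varphi\in L^1$. Monotone convergence gives $\pi(\varphi|f|)\le\|f\|$ and $\pi(\varphi Kf)=\pi(\varphi f)$ for all $f\in E$.

Since $e^{-U}>0$, the set $D=\{h=0\}$ satisfies $P1_D\ge1_D$, and $D=\{\varphi=0\}$ satisfies $P1_D\le1_D$. Invariance of $\pi$ forces equality in both cases, so both sets are null by (E).

Normalize $h$ so that $\pi(\varphi h)=1$. Let $(Y_j)$ be the stationary chain with kernel $f\mapsto h^{-1}K(hf)$ and marginal $\tilde\pi=\varphi h\pi$. Its finite-dimensional laws are equivalent to those of $(X_j)$ under $\mathbb P_\pi$.

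*Step 2: an approximate eigenvector.* It suffices to show that $K$ has spectral radius less than $1$ on $\ker\Pi$. Indeed, then $Z_n(U)\sim r^n\pi(\varphi)\pi(h)$, so $r=\rho(U)$.

Suppose not. Boundary points of the spectrum are approximate eigenvalues. So there are $\lambda$ with $|\lambda|=1$ and unit vectors $f_n$ with $\pi(\varphi f_n)=0$ and $\|Kf_n-\lambda f_n\|\to0$. By (3) and (4),
$$\liminf_n\|f_n\|_1>0,\qquad\limsup_n\|(|f_n|-C_J)^+\|\le c^J.$$
The second bound shows that $g_n=f_n/h$ is uniformly integrable under $\tilde\pi$.

Along a subsequence, $(g_n(Y_0),g_n(Y_1))$ converges in law to a pair $(W_0,W_1)$. Both coordinates have the same integrable law $\sigma$, of mean zero. Also $\sigma\ne\delta_0$, by the first bound and the boundedness of $(f_n)$ in $L^p$.

Testing against bounded continuous functions of the first coordinate gives $\mathbb E[W_1\mid W_0]=\lambda W_0$. Equality therefore holds in the conditional Jensen inequality for the strictly convex function $(1+|z|^2)^{1/2}$. So $W_1=\lambda W_0$. Thus $\sigma$ is invariant under multiplication by $\lambda$, and for each $j$,
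$$g_n(Y_j)-\lambda^jg_n(Y_0)\to0\quad\text{in probability}.\tag{5}$$

*Step 3: persistent masses.* Call $s\in(0,1)$ *persistent* if there are sets $B_{n,j}$ such that $\tilde\pi(B_{n,0})\to s$ and
$$\mathbb P\big(\{Y_j\in B_{n,j}\}\,\triangle\,\{Y_0\in B_{n,0}\}\big)\to0\quad\text{for each }j.$$

No sufficiently small $s$ is persistent. Indeed, $\pi\ll\tilde\pi$, so for small $s$ we would have $\pi(B_{n,j})\le\delta$ for each fixed $j$ and large $n$. Then (E2) gives, for every $k$,
$$s=\lim_n\pi\big(\varphi\,1_{B_{n,0}}K\cdots1_{B_{n,k-1}}Kh\big)\le c^k\|h\|,$$
which is impossible.

On the other hand, let $A\subset\mathbb C$ satisfy $\sigma(\partial A)=0$ and $0<\sigma(A)<1$. By (5), the sets $D_{n,j}=\{g_n\in\lambda^jA\}$ show that $\sigma(A)$ is persistent.

If $\lambda$ is not a root of unity, $\sigma$ is rotation invariant. Thin sectors, with a suitable disc about $0$ removed, then give arbitrarily small persistent masses. This is a contradiction.

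Suppose $\lambda^d=1$. Since $\sigma$ is not a point mass, we can fix a set $A$ as above. Put $a=\sigma(A)$. We have $D_{n,d}=D_{n,0}$, so every weak $L^2(\tilde\pi)$ cluster point $u$ of $1_{D_{n,0}}$ satisfies $u(Y_d)=u(Y_0)$ a.s. Then $u(X_d)=u(X_0)$ a.s., and $u=a$ by (E). Hence $1_{D_{n,0}}\to a$ weakly.

If the sets $B_{n,j}$ show that $s$ is persistent, then the sets $B_{n,j}\cap D_{k_n,j}$ show that $as$ is persistent, provided $k_n\to\infty$ fast enough. So every power of $a$ is persistent, again a contradiction. ∎

## 4. Proof of Theorem 1

We use standard perturbation theory for an isolated simple eigenvalue [K]. If $T_0$ has a spectral gap, then on a norm neighbourhood of $T_0$,
$$\|T^n-\lambda(T)^n\Pi(T)\|\le C(\theta|\lambda(T)|)^n.\tag{6}$$
Here $C$ and $\theta<1$ are fixed, and the eigenvalue $\lambda(T)$ and the rank-one projection $\Pi(T)$ are holomorphic in $T$. If $T=K_U$ is close enough to $T_0$, positivity of $Z_n(U)$ forces $\lambda(T)=\rho(U)$ and $\pi(\Pi(T)1)>0$.

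Lemma 6 and Proposition 7, with $p$ close to $1$, prove (a)⇒(b). On a function lattice, $\|K_{U+g}-K_U\|\le\|g\|_\infty\|K_U\|$ for $g\ge0$. So (6) proves (b)⇒(c).

If $e^\varepsilon\beta(U)<\rho(U)$ and $0\le g\le\varepsilon$, then
$$\beta(U+g)\le\beta(U)<e^{-\varepsilon}\rho(U)\le\rho(U+g),$$
so $U+g$ is ME.

It remains to prove the last assertion. It implies (c)⇒(a), because (c) forces $\rho(U)>0$.

Fix $r$ with $\rho(U)<r<e^\varepsilon\beta(U)$. For $0\le g\le\varepsilon$, put
$$\Gamma_n(g)=\frac1n\log\frac{n^2Z_n(U-g)}{Mr^n},\qquad\Gamma(g)=\sup_{n\ge1}\Gamma_n(g),$$
with $M$ so large that $\Gamma(0)<0$. The functional $\Gamma$ is nondecreasing and $1$-Lipschitz for the supremum norm.

Let $a_k=2^{-k}|\Gamma(0)|$. We construct $0=g_0\le g_1\le\dots\le\varepsilon$ such that
$$\Gamma(g_k)=-a_k,\qquad\Gamma_n(g_{k+1})\le\Gamma_n(g_k)+a_k/4\quad(n\le k).\tag{7}$$
Given $g_k$, there are sets $B$ of arbitrarily small measure with $\limsup_nZ_n(U,B)^{1/n}>re^{-\varepsilon}$. For these, $\Gamma(\max(g_k,\varepsilon1_B))>0$. By continuity, some $g_{k+1}=\max(g_k,t1_B)$ with $0<t<\varepsilon$ has $\Gamma(g_{k+1})=-a_{k+1}$. Moreover,
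$$Z_n(U-g_{k+1})\le Z_n(U-g_k)+ne^{n\varepsilon}\pi(B).$$
So the second condition in (7) holds if $\pi(B)$ is small enough.

Let $g=\lim g_k$. Then $\Gamma(g)\ge0$, whereas for every $n$,
$$\Gamma_n(g)\le-a_n+\sum_{k\ge n}a_k/4<0.$$
Hence $\limsup_n\Gamma_n(g)=0$. That is, $\rho(U-g)=r$ and $Z_n(U-g)\le Mr^n/n^2$. The required perturbation is $\varepsilon-g$. ∎

## 5. Proof of Theorem 2

Write $K_z=e^{-z\xi}P$, and fix $\gamma_0\in G_\mu$. Put $\gamma'=0$ if $\gamma_0=0$. Otherwise take $\gamma'<\gamma_0$ close to $\gamma_0$. By (1), we can arrange that for some $p>1$ and some $b$,
$$\max(\beta(\gamma')^{1/p},\beta_\mu(\gamma'))<b<\rho(\gamma_0).$$
Take $E$ from Lemma 6 with $U_0=\gamma'\xi$. By Proposition 7, $K_{\gamma_0}$ has a spectral gap on $E$. We first prove that, for $z$ near $\gamma_0$,
$$\|K_z^n-\lambda(z)^n\Pi_z\|\le C(\theta|\lambda(z)|)^n,\tag{8}$$
with $\lambda=\rho$ on the real axis.

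**The case $\gamma_0>0$.** We have $K_z=e^{-(z-\gamma')\xi}K_{\gamma'}$. The multiplier is a holomorphic $L^\infty$-valued function on $\operatorname{Re}z>\gamma'$, because $t^ke^{-\eta t}$ is bounded on $[0,\infty)$ for each $k$ and $\eta>0$. So (6) gives (8) on a complex disc, with holomorphic $\lambda$ and $\Pi$. Differentiating the eigenvalue equation gives
$$\rho'(\gamma_0)=-\rho(\gamma_0)\,\pi(\varphi\xi h).\tag{9}$$

**The case $\gamma_0=0$.** Here $z=\gamma\ge0$ is real. Fix $N$. For $\|f\|\le1$, put $\Delta=|P^Nf-K_\gamma^Nf|$. Hölder's inequality, with $p'$ conjugate to $p$, gives
$$\pi(\Delta)\le\big\|1-e^{-\gamma\sum_{k<N}\xi(X_k)}\big\|_{L^{p'}(\mathbb P_\pi)}\to0\qquad(\gamma\downarrow0).$$
Also $\Delta\le P^N|f|$. So (4) gives $\Delta\le\eta+C_N1_{\{\Delta>\eta\}}+f_N$ for every $\eta>0$. By (E3),
$$\limsup_{\gamma\downarrow0}\|K_\gamma^N-\Pi_0\|\le b^N+\|P^N-\Pi_0\|.$$
The right side tends to $0$ as $N\to\infty$.

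For large $N$ and small $\gamma$, apply (6) with $T_0=\Pi_0$ and $T=K_\gamma^N$. Since $Z_n(\gamma)$ is positive and nonincreasing in $n$, we get $\lambda(K_\gamma^N)=\rho(\gamma)^N$. As $N$ is arbitrary, $\rho(\gamma)\to1$.

Proposition 7 now applies to $K_\gamma$ for small $\gamma$, and its projection is $\Pi_\gamma=\Pi(K_\gamma^N)$. Fix one large $N$ and multiply (6) by $K_\gamma^j$ for $0\le j<N$. Since $\|K_\gamma\|\le\|P\|$, this proves (8).

**The initial law.** Shrink the neighbourhood and increase $\theta<1$ so that $\sup_zb/(\theta|\lambda(z)|)<1$. Its real points then belong to $G_\mu$, which is therefore open.

Put $\mu_0=\mu$. Given $\mu_j$, the Hahn decomposition of $\mu_j-\delta^{-1}\mu_j(1)\pi$ provides a set $B_j$ with
$$\pi(B_j)\le\delta,\qquad1_{B_j^c}\mu_j\le\delta^{-1}\mu_j(1)\pi.$$
(Take $B_j=\emptyset$ if $\mu_j=0$.) Set $\mu_{j+1}=(1_{B_j}\mu_j)K_{\gamma'}$. Since $\beta_\mu(\gamma')<b$, we have $\mu_j(1)\le Cb^j$ if $\delta$ is small enough.

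Using the same sets, define
$$\mu_0^z=\mu,\qquad\mu_{j+1}^z=(1_{B_j}\mu_j^z)K_z,\qquad\sigma_j^z=1_{B_j^c}\mu_j^z.$$
Then $|\mu_j^z|\le\mu_j$ and $|\sigma_j^z|\le C\delta^{-1}b^j\pi$. By (8), uniformly in $z$,
$$Z_n^\mu(z)=\mu_n^z(1)+\sum_{j<n}\sigma_j^z(K_z^{n-j}1)=A_\mu(z)\lambda(z)^n+O\big((\theta|\lambda(z)|)^n\big),$$
where $A_\mu(z)=\sum_j\lambda(z)^{-j}\sigma_j^z(\Pi_z1)$. As a uniform limit of $Z_n^\mu/\lambda^n$, the function $A_\mu$ is holomorphic near $\gamma_0$ if $\gamma_0>0$, and continuous at $\gamma_0$ if $\gamma_0=0$.

For real $\gamma$, the measure $\mu K_\gamma^j$ is equivalent to $\mu P^j$. For some $j$ it therefore dominates $u\pi$, with $u\ge0$ bounded and nonzero. Thus $A_\mu(\gamma)\ge\rho(\gamma)^{-j}\pi(u\Pi_\gamma1)>0$. Compactness completes part 1.

Part 2 follows from (9), monotonicity in $\gamma$, and the expansion
$$\sum_{n\ge0}2^nZ_{n+1}^\mu(\gamma)=\frac{A_\mu(\gamma)\rho(\gamma)}{1-2\rho(\gamma)}+O(1)\qquad(\gamma\downarrow\nu).$$

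For part 3, fix $\gamma_1$ and $b>\beta(\gamma_1)$. Use Lemma 6 with $p=1$ and $U_0=\gamma_1\xi$. Choose $\eta>0$ with $\pi(\xi<\eta)\le\delta$. For $\gamma\ge\gamma_1$,
$$\rho(\gamma)\le\|K_\gamma\|\le b+e^{-(\gamma-\gamma_1)\eta}\|K_{\gamma_1}\|.$$
Hence $\rho(\infty)\le\beta(\gamma_1)$ for every $\gamma_1$. Since $\beta\le\rho$, part 3 follows. ∎

*Proof of Corollary 3.* If $\beta(0)=0$, then $0\in G_\pi$, so $\rho(0+)=1$. Thus $\rho(\gamma)>0=\beta(\gamma)$ for all $\gamma$, and $G_\pi=[0,\infty)$. This conclusion, for every $\xi$, implies that every potential is ME. If $\beta(0)>0$, Theorem 1 with $U=0$ and large $\varepsilon$ gives a bounded potential that is not ME. ∎

**The Knudsen gas.** Let $P=a\pi+(1-a)Q$ with $\pi Q=\pi$ and $0<a<1$. Then (E) holds, every $\mu$ is nonsingular, and $\beta_\mu\le1-a$, because $P(x,B)\le1-a+a\pi(B)$. Theorem 2 therefore applies on $\{\rho>1-a\}$ to every initial law. If $a>1/2$ and $\rho(\infty)<1/2$, both (P1) and (P2) hold. This removes the density and moment assumptions of [HP, Theorem 2.5].

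## 6. Proof of Theorem 4

The stationary chain $X_n=\sum_{k\ge0}\alpha^k\vartheta_{n-k}$ is a factor of an i.i.d. sequence, so (E) holds.

Fix $r\ge0$ with $\mathbb E|\vartheta_1|^r<\infty$, and put $V(x)=(1+|x|)^r$. Then $V(x+y)\le V(x)V(y)$ and $\sup_nP^nV\le CV$. Dominated convergence gives
$$\lim_{|x|\to\infty}PV(x)/V(x)=|\alpha|^r.\tag{10}$$

### The upper bound in part 1

Fix $q\ge2$. The smoothing inequality also holds in $L^q(dx)$, since $(m*f)^{q/2}\le m*(f^{q/2})$. It holds for the reflection of $m$ too. Put $I_y=[y-1,y+1]$ and
$$N_y(f)=\|f\|_{L^q(I_y,dx)},\qquad[f]=\sup_yN_y(f)/V(y).$$
Since $\alpha I_y+u\subset I_{\alpha y+u}$, Minkowski's inequality gives
$$N_y(Pf)\le|\alpha|^{-1/q}PV(y)\,[f].\tag{11}$$

We claim that for each $\eta>0$ there is $C$ with
$$[(Pf-CV)^+]\le\eta\qquad\text{whenever }f\ge0,\ [f]\le1.\tag{12}$$
Split $Pf(x)=\int f(\alpha x+u)\,m(du)$ at $|u|=M$. The part $|u|>M$ has $N_y$-norm at most $|\alpha|^{-1/q}V(y)\int_{|u|>M}V\,dm$. This is at most $\eta V(y)/2$ for large $M$.

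On $I_y$, the other part involves only the restriction of $f$ to $[\alpha y-M-1,\alpha y+M+1]$, whose $L^q$ norm is at most $C_MV(y)$. By smoothing, this part is bounded by $C'V(y)$ plus a function of $N_y$-norm at most $\eta V(y)/2$. As $V(y)\le2^rV$ on $I_y$, (12) follows.

Iterating (12) with $\eta=1/2$ gives $P^nf\le CV+f_n$ Lebesgue-a.e., with $[f_n]\le2^{-n}$ and $C$ independent of $n$. So, if $\mu$ has a bounded, compactly supported Lebesgue density,
$$\sup_n\mu P^n|f|\le C_\mu[f].$$
The densities of $\mu P^n$ are thus locally bounded in $L^{q'}$, where $q'$ is conjugate to $q$. Also $\mu P^n\to\pi$ weakly. It follows that $\pi$ has a Lebesgue density, and that
$$\mu P^n(B)\to\pi(B)\ \text{ for bounded Borel }B,\qquad\pi(|f|)\le C[f].\tag{13}$$

Let $b>|\alpha|^{r-1/q}e^{-\liminf U}$. By (10) and (11), there is $R$ such that $N_y(K_Uf)\le bV(y)[f]$ for $|y|\ge R$. For $|y|\le R$, (12) gives
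$$N_y(1_BK_Uf)\le\Big(\frac b2+C\operatorname{Leb}(B\cap[-R-1,R+1])^{1/q}\Big)V(y)[f].$$
In computing $Z_n(U,B)$, we may assume that $B\subset\{d\pi/dx>0\}$. The Lebesgue measure in this bound then tends to $0$ with $\pi(B)$.

For small $\pi(B)$, we obtain $[1_BK_Uf]\le b[f]$, so $Z_n(U,B)\le Cb^n$ by (13). Hence $\beta(U)\le|\alpha|^{r-1/q}e^{-\liminf U}$. Let $q\to\infty$ and $r\uparrow r_*$, keeping $r=0$ if $r_*=0$.

### The lower bound in part 1, and part 2

We may assume $r_*<\infty$. Fix $s>r_*$. Since $\vartheta_1=X_1-\alpha X_0$, the law $\pi$ has no moment of order greater than $r_*$. So $\pi(|x|>t_j)\ge t_j^{-s}$ for some sequence $t_j\to\infty$.

Fix large $R$ and $M$. Put $B=\{|x|>R\}$ and $c_M=m([-M,M])$. Let $n_j$ be the largest integer with
$$|\alpha|^{n_j}t_j\ge R+M/(1-|\alpha|).$$
If $|X_0|>t_j$ and the first $n_j$ noises lie in $[-M,M]$, the chain stays in $B$ up to time $n_j$. Therefore, for some $c>0$,
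$$Z_{n_j}(U,B)\ge c\big(|\alpha|^sc_Me^{-\sup_BU}\big)^{n_j}.$$
Let $j\to\infty$, then $R,M\to\infty$ and $s\downarrow r_*$. This proves part 1.

In particular, $\beta(0)=|\alpha|^{r_*}$. Part 2 follows from Corollary 3 and from Theorem 1 at $U=0$.

### Part 3

Let $S=\operatorname{supp}\pi$ and $d(x)=\operatorname{dist}(x,S)$. Since $\alpha S+\operatorname{supp}m\subset S$,
$$d(X_{k+1})\le|\alpha|\,d(X_k)\quad\text{a.s.}\tag{14}$$

Continuity of translations in $L^1$ shows that $x\mapsto P(x,\cdot)$ is uniformly continuous in total variation. If $\pi(B)=0$, the continuous function $P(\cdot,B)$ vanishes $\pi$-a.e., hence on $S$. So $P(x,\cdot)\ll\pi$ for $x\in S$. Together with (14), this gives $\sup_{\pi(B)=0}\mu P^n(B)\to0$. Thus every $\mu$ is nonsingular.

Let $b>|\alpha|^re^{-\liminf U}$. By (10), choose $R$ with $e^{-U}PV\le bV$ outside $[-R,R]$.

The measures $P(x,\cdot)$ with $x\in S\cap[-R-1,R+1]$ form a compact set in total variation. They are therefore uniformly absolutely continuous with respect to $\pi$. Also, $V$ is uniformly integrable under the measures $P(x,\cdot)$ with $|x|\le R$. Hence there are $\zeta,\delta>0$ such that
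$$P(1_BV)(x)\le b\qquad\text{if }|x|\le R,\ d(x)\le\zeta,\ \pi(B)\le\delta.$$

So $e^{-U}P(1_BV)\le bV$ outside $H=\{|x|\le R,\ d(x)>\zeta\}$. On $H$, the same inequality holds with $Cb$ in place of $b$, for some $C\ge1$. By (14), the chain visits $H$ at most $k_0$ times, for a deterministic $k_0$.

If all $\pi(B_k)\le\delta$, then
$$V(X_n)\prod_{k<n}b^{-1}C^{-1_H(X_k)}e^{-U(X_k)}1_{B_{k+1}}(X_{k+1})$$
is a supermartingale. Consequently,
$$\mathbb E_\mu\prod_{k\le n}(e^{-U}1_{B_k})(X_k)\le C^{k_0}\mu(V)\,b^n.$$
This proves part 3.

### Part 4

We first show that $\rho(0+)=1$ for every potential $\xi$. Let the subscript $M$ refer to the chain whose noise is conditioned on $[-M,M]$. This noise is smoothing and has all moments. By part 1 and Corollary 3, Theorem 2 applies to it on $[0,\infty)$, and $\rho_M(0+)=1$. Moreover, $P\ge c_MP_M$.

Take a probability $\mu_0\ll\pi$ with a bounded, compactly supported Lebesgue density. Then $\mu_0P_M^n\ll\pi$ for all $n$. So (13), applied to $P_M$, gives $\pi_M\ll\pi$.

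The measure $\omega=\pi\wedge\pi_M$ is thus nonzero and has a bounded density with respect to $\pi_M$. By Theorem 2, for some $A>0$,
$$Z_n(\gamma)\ge c_M^n\,\omega\big((e^{-\gamma\xi}P_M)^n1\big)\sim A\,(c_M\rho_M(\gamma))^n.$$
Hence $\rho(0+)\ge c_M$, and $c_M\to1$. In particular, $\rho$ is positive and continuous on $[0,\infty)$.

Under the hypotheses of part 4, parts 1 and 3 give $\beta(\gamma)=\beta_\mu(\gamma)=0$ for $\gamma>0$. So $G_\mu\supset(0,\infty)$. If $r_*>0$, they also give $\beta(0)<1$ and $\beta_\mu(0)<1$, so $0\in G_\mu$.

If $\pi(\xi=0)=0$, Theorem 2(3) gives $\rho(\infty)=0$. Thus $\rho(\nu)=1/2$ for some $\nu>0$, and Theorem 2(2) applies. ∎

## 7. An example outside the Harris and $L^p$ theories

Take $\alpha=1/3$ and $\vartheta=\chi+N$, with independent summands. Here $\chi$ has the Cantor law, and $\mathbb P(N=t_k)=p_k=ce^{-t_k}$ with $t_k=3^{k^2}$, $k\ge1$. The noise is smoothing and has all moments. So every potential is ME.

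*The chain is not irreducible.* The law of $\sum_{i<n}3^{-i}\chi_i$ is an infinite convolution of discrete laws. Its Fourier transform does not vanish at infinity, by the product formula for the Cantor law along multiples of powers of $3$. By the Jessen–Wintner purity theorem, it is singular.

Adding a discrete variable preserves singularity. So, for each $x$, all the laws $P^n(x,\cdot)$ are carried by one Lebesgue-null set. Since $\pi$ has a density, the chain is not $\psi$-irreducible, and $P^n(x,\cdot)$ does not approach $\pi$ in total variation.

*There is no gap on any $L^p(\pi)$.* Fix $n$ and put $B=[3^{-n}t_k,\infty)$. For large $k$, a union bound in $X_0=\sum_i3^{-i}\vartheta_{-i}$ gives
$$\pi(B)\le\sum_{i\ge0}\mathbb P(\vartheta\ge2^i3^{-n-1}t_k)\le(2n+4)p_k.$$
Indeed, each of the first $2n+3$ terms is at most $(1+o(1))p_k$, and the rest sum to $o(p_k)$.

On the other hand, $P^n1_B=1$ on $[t_k,\infty)$, a set of $\pi$-measure at least $p_k$. Letting $k\to\infty$ yields
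$$\|P^n-\pi\|_{L^p(\pi)\to L^p(\pi)}\ge(2n+4)^{-1/p}\qquad(1\le p\le\infty),$$
which rules out exponential decay.
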